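\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\enum}[2]{\textnormal{\textsc{Enum}}(#1,#2)}
\newcommand{\ts}{\textnormal{\textsc{TreeSearch}}}

\title{Local Enumeration and a Weighted Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\enum{3}{t}$ asks for all solutions of an $n$-variable 3-CNF at Hamming distance $t$ from a given assignment, under the promise that no solution is closer. Gurumukhani, Paturi, Pudl\'ak, Saks, and Talebanfard (CCC'24) bounded its complexity for all $t\le n/2$, obtaining expected time $1.598^n$ at $t=n/2$. We give a short proof of their theorem. We run their randomized tree search with an arbitrary order of the clauses and compare it with a single weighted random walk down the tree. The argument takes about a page. It treats monotone and general formulas alike, solves no recurrences, and gives one bound for all $t$. At $t=n/2$ this bound is $O(1.59^n)$.
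\end{abstract}

\section{Introduction}

Several satisfiability algorithms work by exploring a Hamming ball around a starting assignment \cite{Sch02,DGH02}. For a 3-CNF, a ball of radius $t$ can be searched in $3^t$ steps by branching on a falsified clause $t$ times. Once $t>n/3$, three-way branching has to reuse variables, and one may hope to turn this repetition into a saving. Gurumukhani, Paturi, Pudl\'ak, Saks, and Talebanfard \cite{GPPST24} did so for the task of listing all nearest solutions. This paper gives a simpler proof of their result.

\subsection{Local enumeration and lower bounds for Majority}

The following problem was introduced in \cite{GPPST24}.

\medskip
\noindent{\bf $\enum{k}{t}$.} The input is a $k$-CNF $F$ on $n$ variables and an assignment $\alpha$, with the promise that every solution of $F$ differs from $\alpha$ in at least $t$ positions. The task is to list the solutions that differ from $\alpha$ in exactly $t$ positions.

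\medskip
\noindent{\bf Depth-3 circuits.} Let $\Sigma_3^k(\Maj)$ be the least number of $k$-CNFs whose disjunction is Majority. These $k$-CNFs accept nothing below the middle layer of the cube, and together they cover that layer. Hence an algorithm for $\enum{k}{n/2}$ yields a circuit lower bound. In this way \cite{GPPST24} raised the bound on $\Sigma_3^3(\Maj)$ from $1.154^n$ \cite{HJP95} to $1.251^{n-o(n)}$.

\medskip
\noindent{\bf Existing proofs.} The proof in \cite{GPPST24} begins the search with a maximal family of disjoint monotone clauses and first treats monotone formulas. For general formulas it changes the rule for selecting clauses, introduces double markings and a fullness parameter, and solves a three-parameter recurrence in five ranges.

Two later papers obtain sharper bounds by more detailed arguments. Gurumukhani, Paturi, Saks, and Talebanfard \cite{GPST25} list the not-all-equal solutions at $t=n/2$ in expected time $\poly(n)\,6^{n/4}$, using a three-stage selection of clauses. Gurumukhani, Kleber, Paturi, Rosin, Saks, and Talebanfard \cite{GKPRST26} show that there are at most $2^t(3/2)^{(n-t)/2}$ solutions to list, which at $t=n/2$ is the optimal $6^{n/4}\approx1.565^n$. They also give a matching sampler, whose repetition finds all solutions with high probability. Their proof combines a linear program with a long induction over local configurations of clauses.

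\subsection{Our contributions}

\begin{theorem}[Main result]\label{thm:main}
Let $\mu=1+\sqrt{7/3}<2.528$. There is a randomized algorithm that always solves $\enum{3}{t}$ correctly and has expected running time
\[
\poly(n)\cdot\min\bigl\{3^t,\ 3^{n-2t}\mu^{3t-n}\bigr\}.
\]
In particular, the expected time is
\begin{enumerate}
\item $\poly(n)\cdot3^t$, for $t\le n/3$,
\item $O(1.164^n\times1.9023^t)$, for $n/3<t\le3n/7$,
\item $O(1.1962^n\times1.7851^t)$, for $3n/7<t\le n/2$,
\end{enumerate}
and it is $O(1.59^n)$ for $t=n/2$.
\end{theorem}

Items 1--3, with $1.598$ in place of $1.59$ in the last assertion, are Theorem~1 of \cite{GPPST24}, where polynomial factors are suppressed. Their circuit lower bound follows too, with a slightly better base.

\begin{corollary}\label{cor:maj}
For even $n$, $\Sigma_3^3(\Maj)=\Omega(1.257^n)$.
\end{corollary}

These bounds are weaker than the optimal ones of \cite{GKPRST26}. Our contribution is the proof, which is self-contained and never examines the structure of the formula.

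We define a random walk down the search tree that favors variables it has not met before. We then show that the search visits each node at depth $d$ with at most $3^{n-2d}\mu^{3d-n}$ times the probability that the walk does. The walk visits at most one node at each depth, so this bounds the expected size of the search.

\medskip
\noindent{\bf Ideas taken from earlier work.} The algorithm is the $\ts$ of \cite{GPPST24}, a randomized form of Monien--Speckenmeyer branching \cite{MS85}, without its special clause order. Facts~\ref{fact:correct} and~\ref{fact:survival} are from \cite{GPPST24} and are reproved below. That paper also discounts repeated variables, and uses that at most $n$ occurrences along a path can be first occurrences. Conditional survival probabilities of edges appear in \cite{GPST25}. Measuring a search tree by a random walk goes back to Knuth \cite{Knu75}; see also Kullmann \cite{Kul09}. What we add is the choice of weights in Definition~\ref{def:weights} and the resulting cancellation between \eqref{eq:num} and \eqref{eq:den}.

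\section{Preliminaries}

Fix an instance of $\enum{3}{t}$. After negating the variables that $\alpha$ sets to 1, we may assume that $\alpha$ is the all-0 assignment. We identify an assignment with the set of variables it sets to 1 and, as in \cite{GPPST24}, call a satisfying set a \emph{transversal}. Fix any order of the clauses of $F$, of which there are $O(n^3)$. By the promise, every set of fewer than $t$ variables falsifies some clause.

\begin{definition}[Branching set]
For a set $Q$ with $|Q|<t$, let $C(Q)$ be the set of variables that occur positively in the first clause falsified by $Q$.
\end{definition}

The set $C(Q)$ has at most three elements, may be empty, and is disjoint from $Q$. Every transversal $S\supseteq Q$ meets $C(Q)$. Indeed, the negated variables of the clause all lie in $Q$, so $S$ must satisfy it through a positive literal.

\section{Transversal Trees and Tree Search}

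\begin{definition}[Transversal tree]
A \emph{node} at depth $d\le t$ is a sequence $P=(x_1,\dots,x_d)$ such that $x_i\in C_i$ for every $i$, where
\[
Q_i=\{x_1,\dots,x_i\}\qquad\text{and}\qquad C_i=C(Q_{i-1}).
\]
The children of a node are the nodes that extend it by one variable.
\end{definition}

The variables of a node are distinct, and we also write $P$ for the set $Q_d$. The algorithm explores part of this tree while carrying a set $Z$ of forbidden variables. It starts at the empty node with $Z=\varnothing$.

\medskip
\noindent{\bf $\ts(P,Z)$.}
\begin{enumerate}
\item If $|P|=t$, output $P$ if it is a transversal, and return.
\item Otherwise, order $C(P)$ uniformly at random as $y_1,\dots,y_k$. For each $\ell$ with $y_\ell\notin Z$, call $\ts$ on the child $(P,y_\ell)$ with forbidden set $Z\cup\{y_1,\dots,y_{\ell-1}\}$.
\end{enumerate}

The branching set does not depend on $Z$. Thus the tree is fixed, and only the visited part is random.

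\begin{fact}\label{fact:correct}
Every run of $\ts$ outputs precisely the transversals of size $t$, each of them once.
\end{fact}

\begin{proof}
Only such transversals are output. Call a transversal $S$ of size $t$ \emph{compatible} with a call $(P,Z)$ if $P\subseteq S$ and $S\cap Z=\varnothing$. It is compatible with the initial call. If it is compatible with a call at depth less than $t$, then it meets $C(P)$, and so it is compatible with exactly one child call: the one for the first $y_\ell$ in $S$. If it is incompatible with a call, it is incompatible with all child calls. Hence $S$ is compatible with exactly one call at depth $t$. Since $P\cap Z=\varnothing$ in every call, that is the only call with $P=S$.
\end{proof}

\section{Analysis of $\ts$ for Arbitrary 3-CNFs}

\subsection{Survival probabilities}

\begin{fact}\label{fact:survival}
$\ts$ visits a node $P$ at depth $d$ with probability
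\[
\sigma(P)=\prod_{j=1}^d\frac1{|C_j\cap P|}.
\]
\end{fact}

\begin{proof}
Draw the random orders at all nodes independently in advance. The node $P$ is visited if and only if, for every $j$, none of $x_{j+1},\dots,x_d$ precedes $x_j$ in the order of $C_j$. As $C_j$ contains none of $x_1,\dots,x_{j-1}$, this says that $x_j$ comes first among the elements of $C_j\cap P$. These $d$ events are independent, and the $j$th has probability $1/|C_j\cap P|$.
\end{proof}

\begin{lemma}\label{lem:main}
For $0\le d\le t$, the sum of $\sigma(P)$ over all nodes $P$ at depth $d$ is at most
\[
K_d=3^{n-2d}\mu^{3d-n}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:main}}

\begin{proof}
The algorithm is correct by Fact~\ref{fact:correct}. The expected number of calls at depth $d$ is at most $\min\{3^d,K_d\}$, which increases with $d$ because $K_{d+1}/K_d=\mu^3/9>1$. Each call takes polynomial time apart from its recursive calls. Summing over $d\le t$ gives the general bound and item~1. At $t=n/2$ we have $K_t=\mu^{n/2}$, and $\sqrt\mu<1.59$.

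For items 2 and 3, write
\[
b^na^t=(ab^3)^{n-2t}(ab^2)^{3t-n}.
\]
When $n/3\le t\le n/2$, the two exponents on the right are nonnegative and their sum is $t\ge n/3$. Both $(a,b)=(1.9023,\,1.164)$ and $(a,b)=(1.7851,\,1.1962)$ satisfy $ab^3>3.0001$ and $ab^2>2.55>\mu$. So in both cases $b^na^t$ exceeds $K_t$ by a factor exponential in $n$, which absorbs $\poly(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
By Fact~\ref{fact:correct} and Lemma~\ref{lem:main}, each 3-CNF in the circuit accepts at most $\mu^{n/2}$ of the $\binom n{n/2}\ge2^n/(n+1)$ inputs of weight $n/2$. Finally, $2/\sqrt\mu>1.257$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

By Fact~\ref{fact:survival}, picking a second variable from $C_j$ multiplies the survival probability by $1/2$, and picking a third multiplies it by $2/3$. We use these factors as the weights of a random walk, except that we raise $1/2$ slightly, to $\lambda=\mu-2=\sqrt{7/3}-1$. This number satisfies
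\[
\frac12<\lambda<\frac23\qquad\text{and}\qquad 2\lambda\mu=\frac83.
\]

\begin{definition}[Weights]\label{def:weights}
Let $\theta_1=\lambda$ and $\theta_2=2/3$. At a node $(x_1,\dots,x_{i-1})$, give each $x\in C_i$ the weight
\[
w_i(x)=\prod_{j<i\,:\ x\in C_j}\theta_{|C_j\cap Q_{i-1}|},
\qquad\text{and put}\qquad W_i=\sum_{x\in C_i}w_i(x).
\]
\end{definition}

An empty product is 1. Each index $|C_j\cap Q_{i-1}|$ is 1 or 2, since $C_j$ contains both $x_j\in Q_{i-1}$ and $x\notin Q_{i-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Walk down from the root, choosing $x_i=x$ with probability $w_i(x)/W_i$ and stopping if $C_i$ is empty. The walk reaches a node $P$ at depth $d$ with probability
\[
q(P)=\frac{w_1(x_1)\cdots w_d(x_d)}{W_1\cdots W_d}.
\]
These probabilities sum to at most 1, so it suffices to prove that $\sigma(P)\le K_d\,q(P)$. Fix $P$, and let $r$ be the number of indices $j\le d$ with $|C_j\cap P|\ge2$.

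\medskip
\noindent\emph{The numerator.} Group its factors by the index $j$ in Definition~\ref{def:weights}. After $x_j$, the next variable picked from $C_j$, if any, contributes $\lambda$, and the one after that contributes $2/3$. So $j$ contributes $1$, $2\lambda/2$ or $2\lambda/3$ according as $|C_j\cap P|$ is $1$, $2$ or $3$. Therefore
\begin{equation}\label{eq:num}
w_1(x_1)\cdots w_d(x_d)=(2\lambda)^r\,\sigma(P).
\end{equation}

\noindent\emph{The denominator.} For $u_1,u_2,u_3\in[0,1]$, the inequality $1-\sum_\ell\delta_\ell\le\prod_\ell(1-\delta_\ell)$ with $\delta_\ell=(1-u_\ell)/3$ reads
\[
u_1+u_2+u_3\le\tfrac19\,(2+u_1)(2+u_2)(2+u_3).
\]
Apply it to each $W_i$, padding with zero weights if $|C_i|<3$. This bounds $W_1\cdots W_d$ by $9^{-d}$ times a product of $3d$ factors of the form $2+w$. A factor is at most $2+\lambda=\mu$ unless $w>\lambda$. A product of two or more $\theta$'s is at most $4/9<\lambda$, so a weight $w_i(x)$ can exceed $\lambda$ in only two ways.
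\begin{itemize}
\item \emph{The variable $x$ lies in no earlier $C_j$.} The factor is $3$. This happens at most once per variable, so at most $n$ times.
\item \emph{The variable $x$ lies in exactly one earlier $C_j$, and $|C_j\cap Q_{i-1}|=2$.} The factor is $8/3=2\lambda\mu$. Here $j$ is one of the $r$ indices with $|C_j\cap P|\ge2$. Moreover $j$ determines $x$ and $i$: the variable $x$ is what remains of $C_j$ after the first two picks from it, and $i$ is the first index after $j$ with $x\in C_i$. So this happens at most $r$ times.
\end{itemize}
Since $3/\mu>1$ and $2\lambda>1$, we obtain
\begin{equation}\label{eq:den}
W_1\cdots W_d\le 9^{-d}\,\mu^{3d}\,(3/\mu)^n\,(2\lambda)^r=(2\lambda)^r\,K_d.
\end{equation}
Dividing \eqref{eq:num} by \eqref{eq:den} gives $q(P)\ge\sigma(P)/K_d$.
\end{proof}

\section{Conclusion}

The bounds of \cite{GPPST24} for $\enum{3}{t}$ hold for every order of the clauses, and they follow from comparing the search with one random walk. We close with two questions.
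\begin{enumerate}
\item Does the optimal count $6^{n/4}$ of \cite{GKPRST26} have an equally short proof?
\item Can the random orders in $\ts$ be replaced by a simple deterministic rule with the same running time?
\end{enumerate}

\end{document}
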